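\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defconst}[theorem]{Definition and Construction}
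\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Cocycles on tropical complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Poincar\'e duality between tropical cocycles and cycles from smooth varieties to varieties with complete intersection singularities. We prove that it holds over the integers in degree $k$ if the variety is smooth in codimension $2k+1$, and that this bound is optimal. Over the rationals we give a necessary and sufficient condition which involves no smoothness assumption.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Fra} Fran\c{c}ois builds groups $C^k(X)$ of cocycles on a $d$-dimensional tropical variety $X$ out of piecewise polynomials and studies the map
\[C^k(X)\rightarrow Z_{d-k}(X),\ \ f\mapsto f\cdot X.\]
He proves that it is onto for matroid varieties, and bijective for smooth $X$ if $k\in\{1,d\}$ \cite[theorem 4.1, corollary 4.9]{Fra}. Gross and Shokrieh \cite{GS}, building on \cite{AHK}, remove the restriction on $k$. Amini and Piquerez \cite{AP1,AP2} extend the underlying duality of Chow rings to quasilinear and to homologically smooth fans. All these results require some form of smoothness at every point. For divisors in algebraic geometry less is needed: by a theorem of Grothendieck \cite[XI, corollaire 3.14]{Gro}, a local complete intersection is factorial as soon as it is factorial in codimension $3$. We prove a tropical counterpart for cycles of every codimension.

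We work with varieties whose singular points look like stable intersections of tropical hypersurfaces. This class, introduced in the second section, contains all smooth varieties and all stable intersections of hypersurfaces in $\R^n$, with no condition on the Newton polytopes.

In the third section we decide when duality holds with rational coefficients. It holds in all degrees up to $k$ if and only if it does so at the points of codimension at most $2k+1$. This in turn amounts to one equality of ranks at each point of codimension $1,3,\ldots,2k+1$ (theorem \ref{rational}). For a hypersurface the condition says that the middle toric $g$-numbers attached to the dual cells of dimension $2,4,\ldots,2k+2$ vanish (corollary \ref{hypersurface}).

The fourth section deals with integer coefficients. If $X$ is smooth in codimension $2k$, then the same criterion is valid over $\Z$. In particular, $C^k(X)\rightarrow Z_{d-k}(X)$ is an isomorphism whenever $X$ is smooth in codimension $2k+1$ (theorem \ref{integral}). Both bounds are optimal for every $k$ (examples \ref{sharp} and \ref{sharpZ}).

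Our proofs use the smooth case \cite{GS}, the Hodge--Riemann relations \cite{ADH,AHL} and the classification of systems of mixed volume one \cite{EG}. Related results are known for tropical homology instead of cycles: Lefschetz theorems are proved in \cite{AB,ARS}, and duality for singular hypersurfaces is studied in \cite{Aks,Den}.

\section{Cocycles and complete intersections}

In this section we reduce duality to a statement about fans and introduce our class of varieties. We refer to \cite{AR,MS} for tropical cycles and stable intersections. A tropical variety is an abstract tropical cycle in the sense of \cite{Fra}. Throughout, $N$ is a lattice of rank $n$ with dual $M$, and $V=N\otimes\R$.

For a fan cycle $T$ of dimension $d$ let $A^*(T)$ be the ring of integer piecewise polynomials on $T$ modulo the ideal generated by linear functions. Intersecting with $T$ gives maps
\[\gamma^j_T:A^j(T)\rightarrow Z^{\mathrm{fan}}_{d-j}(T).\]
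The cocycles of degree $j$ on a variety $X$ (see \cite{Fra}, with the correction in \cite[section 4]{GS}) form a sheaf with stalks $A^j(\Star_X(x))$. Cycles form a sheaf too, and the stalks of $f\mapsto f\cdot X$ are the maps $\gamma^j_{\Star_X(x)}$.

\begin{definition}
We say that duality holds at $x\in X$ in degree $j$ if $\gamma^j_{\Star_X(x)}$ is bijective, and that it holds on $X$ if it holds at all points. Equivalently, $C^j(U)\rightarrow Z_{\dim X-j}(U)$ is an isomorphism for all open $U\subseteq X$. Rational duality is the same property for the sheaves tensored with $\Q$.
\end{definition}

\begin{notation}
Let $\Sigma$ be a unimodular fan structure of $T$. We write $u_\rho$ for the primitive vector of a ray $\rho$. The function $\Psi_\rho$ is linear on the cones, has value $1$ at $u_\rho$ and vanishes on the other rays. We set $\Psi_\sigma=\prod_{\rho\leq\sigma}\Psi_\rho$, and denote by $\Sigma^\sigma$ the star of $\sigma$ modulo the span of $\sigma$. The piecewise polynomials on $\Sigma$ modulo linear functions form the Chow ring $A^*(\Sigma)$, which is spanned by the $\Psi_\sigma$. The $m$-dimensional Minkowski weights form the group $Z_m(\Sigma)=\Hom(A^m(\Sigma),\Z)$ (cf.\ \cite[section 2]{GS}). Classes $f$ and weights $z$ restrict to $\Sigma^\sigma$. Restriction of classes is onto, and
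\[(f\cdot z)_{|\sigma}=f_{|\sigma}\cdot z_{|\sigma},\qquad z(\Psi_\sigma f)=z_{|\sigma}(f_{|\sigma}).\]
The map $\gamma^j_\Sigma:A^j(\Sigma)\rightarrow Z_{d-j}(\Sigma)$ comes from the pairing $\deg(fg\cdot T)$. Thus $\gamma^j_\Sigma$ and $\gamma^{d-j}_\Sigma$ are transposes of each other over $\Q$.
\end{notation}

\begin{remark}
\label{summand}
The map $\gamma^j_T$ is the direct limit of the $\gamma^j_\Sigma$. By the projection formula, pull-back and push-forward along refinements make each $\gamma^j_\Sigma$ a direct summand of $\gamma^j_T$. For the product of $\Sigma$ with the fan of $\PP^1$ one gets the map $\gamma^j_\Sigma\oplus\gamma^{j-1}_\Sigma$. Hence $\gamma^j_\Sigma$ is a direct summand of $\gamma^j_{T\times\R^a}$ for all $a\geq0$. In particular, $\gamma^j_{\Sigma^\sigma}$ is a direct summand of $\gamma^j_{\Star_T(x)}$ for $x$ in the relative interior of $\sigma$.
\end{remark}

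The next lemma is a degreewise form of an argument in \cite[section 3]{GS}.

\begin{lemma}
\label{invariance}
Let $\Sigma$ be a unimodular fan structure of $T$. Over $\Q$ the following are equivalent, and the same is true with ``injective'' in place of ``bijective''.
\begin{enumerate}
\item $\gamma^j_{\Sigma^\sigma}$ is bijective for all $\sigma\in\Sigma$ and $j\leq k$.
\item $\gamma^j$ is bijective for all stars of $T$ and $j\leq k$.
\item $\gamma^j$ is bijective for all stars of $T\times\R$ and $j\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both (2) and (3) imply (1) by remark \ref{summand}. For the converse we consider two operations. If $\Sigma'$ is the fan of a $\PP^1$-bundle over $\Sigma$, then $\gamma^j_{\Sigma'}$ is block triangular with diagonal blocks $\gamma^j_\Sigma$ and $\gamma^{j-1}_\Sigma$. If $\Sigma'$ is the stellar subdivision along a two-dimensional cone $\tau$, then the blow-up formula gives $\gamma^j_{\Sigma'}=\gamma^j_\Sigma\oplus(-\gamma^{j-1}_{\Sigma^\tau})$. In both cases each star of $\Sigma'$ is a star of $\Sigma$ or arises from one by one of these operations. So both operations preserve (1).

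Every star of $T$ or $T\times\R$ has a fan structure which is a product of some $\Sigma^\sigma$ with fans of $\PP^1$. Its iterated stellar subdivisions along two-dimensional cones are cofinal among all refinements \cite[section 2]{DP}, and the claim follows.
\end{proof}

A fan cycle is smooth if it is isomorphic to a matroid variety modulo a lineality space. This property passes to stars and is unaffected by adding or removing factors $\R$. For smooth fan cycles all $\gamma^j_\Sigma$ are bijective over $\Z$ \cite[section 3.1, theorem A]{GS}.

\begin{definition}
For $x\in X$ we write $\Star_X(x)\cong T_x\times\R^a$ with $a$ maximal. We call $T_x$ the transversal fan and $\dim T_x$ the codimension of $x$. The variety $X$ is smooth in codimension $r$ if all points of codimension at most $r$ are smooth; that means the singular locus has codimension at least $r+1$. A point $x$ of odd codimension $2j+1$ is called symmetric if $Z_j(\Sigma)$ and $Z_{j+1}(\Sigma)$ have the same rank for some unimodular fan structure $\Sigma$ of $T_x$.
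\end{definition}

\begin{definition}
Let $P=(P_1,\ldots,P_c)$ be a system of lattice polytopes in $M\otimes\R$ with support functions $\varphi_i$. For $I\subseteq\{1,\ldots,c\}$ we set $\varphi_I=\prod_{i\in I}\varphi_i$ and $X_I=\varphi_I\cdot V$. The cycle $\varphi_1\cdots\varphi_c\cdot V$ is the complete intersection of $P$. A complete intersection fan is a non-zero fan cycle isomorphic to such a cycle. A variety has complete intersection singularities if each of its stars is smooth or a complete intersection fan.
\end{definition}

\begin{notation}
Let $M_I\subseteq M$ be the saturated sublattice parallel to $\sum_{i\in I}P_i$, let $L_I=M_I^\perp\subseteq V$, and set
\[\delta(I)=\operatorname{rank}M_I-|I|.\]
The function $\delta$ is submodular. We call $J$ tight if $\delta(J')\geq\delta(J)$ for all $J'\supseteq J$, and write $J^c$ for the complement of $J$. The faces of the $P_i$ on which $x\in V$ is maximal form the initial system $P^x$.
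\end{notation}

The complete intersection $X$ of $P$ is non-zero if and only if $\delta\geq0$; this is the usual criterion for mixed volumes to be positive. Its star at $x$ is the complete intersection of $P^x$. Since rational linear subspaces are complete intersections of segments, the class of complete intersection fans is also closed under removing factors $\R$.

\begin{lemma}
\label{tight}
Let $X\neq0$ be the complete intersection of $P$, of dimension $d=n-c$.
\begin{enumerate}
\item Every $I$ lies in a tight set $J$ with $\delta(J)\leq\delta(I)$.
\item If $J$ is tight, then $\delta(I\cap J)\leq\delta(I)$ for all $I$. Intersections of tight sets are tight.
\item If $J$ is tight, then $\varphi_{J^c}\cdot L_J$ is a non-zero cycle of dimension $d-\delta(J)$. Each point $x$ of its support lies in $X$, and $J$ is tight for $P^x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) take a superset of $I$ which minimises $\delta$. Submodularity gives $\delta(I\cap J)\leq\delta(I)+\delta(J)-\delta(I\cup J)\leq\delta(I)$, and applying this twice proves (2). This argument does not use $X\neq0$.

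The cycle in (3) is the complete intersection of the images in $M/M_J$ of the $P_i$, $i\notin J$. The $\delta$-function of this system is $I\mapsto\delta(I\cup J)-\delta(J)$. So the cycle is non-zero if and only if $J$ is tight. For $x$ in its support we have $P_i^x=P_i$ for $i\in J$, and the same criterion shows that $J$ is tight for $P^x$. By (2) the $\delta$-function of $P^x$ satisfies $\delta^x(I)\geq\delta(I\cap J)\geq0$. Hence $x$ lies in $X$.
\end{proof}

\section{Duality with rational coefficients}

In this section all groups are tensored with $\Q$. We extend scalars to $\R$ when convenient, as this affects neither injectivity nor surjectivity.

\begin{theorem}
\label{rational}
Let $X$ be a tropical variety with complete intersection singularities and let $k\geq0$. Then the following are equivalent.
\begin{enumerate}
\item Rational duality holds on $X$ in all degrees $j\leq k$.
\item Rational duality holds in all degrees $j\leq k$ at the points of codimension at most $2k+1$.
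\item All points of codimension $1,3,\ldots,2k+1$ are symmetric.
\end{enumerate}
\end{theorem}

We start with the Hodge-theoretic input. Let $\Delta$ be a complete projective unimodular fan. A Lefschetz module of degree $e$ is a finite-dimensional graded $A^*(\Delta)_\R$-module $H$ with an invariant symmetric form $\langle\,,\rangle$ pairing $H^i$ and $H^{e-i}$ perfectly, subject to two conditions for every ample class $\ell$ and $2i\leq e$. The map $\ell^{e-2i}:H^i\rightarrow H^{e-i}$ is bijective. The form $(-1)^i\langle a,\ell^{e-2i}a\rangle$ is positive definite on the primitive classes, i.e.\ on the $a\in H^i$ with $\ell^{e-2i+1}a=0$. We use three facts.
\begin{itemize}
\item[(L1)] If a subfan $\Sigma\subseteq\Delta$ is a fan structure of a smooth fan cycle, then each $A^*(\Sigma^\sigma)_\R$ is a Lefschetz module of degree $\dim\Sigma^\sigma$ (\cite{AHK}, \cite[theorem 1.6]{ADH}).
\item[(L2)] If $H$ is a Lefschetz module of degree $e$ and $\xi$ is nef, then $H/\ker\xi$ with the form $\langle a,\xi b\rangle$ is a Lefschetz module of degree $e-1$ (\cite[lemma 1.16]{CKS}, \cite[theorem 3.2]{Cat}).
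\item[(L3)] In the same situation
\[\Gr_rH:=(\ker\xi^{r+1}+\xi H)/(\ker\xi^r+\xi H),\]
with the form $\langle a,\xi^rb\rangle$ for $a,b\in\ker\xi^{r+1}$, is a Lefschetz module of degree $e-r$ (\cite[corollary 1.11]{AHL}; the geometric case is in \cite{dCM}).
\end{itemize}

We first treat surjectivity. Comparing the Hodge--Riemann signs of a fan with those of its stars is a familiar device from the inductive proofs in \cite{AHK,ADH}.

\begin{proposition}
\label{surjective}
Let $Y$ be a smooth fan cycle in $V$, let the $\varphi_i$ be support functions of lattice polytopes, and let $X=\varphi_1\cdots\varphi_c\cdot Y$ have dimension $d\geq2j+2$. Let $\Delta$ be a complete projective unimodular fan which contains a fan structure $\Sigma_Y$ of $Y$ and on whose cones the $\varphi_i$ are linear. Let $\Sigma\subseteq\Delta$ be the induced fan structure of $X$. If $\gamma^j_{\Sigma^\rho}$ is onto for all rays $\rho$ of $\Sigma$, then $\gamma^j_\Sigma$ is onto.
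\end{proposition}
\begin{proof}
By (L1) and (L2) the quotient $H$ of $A^*(\Sigma_Y)$ by the annihilator of $\varphi_1\cdots\varphi_c$ is a Lefschetz module of degree $d$. It embeds in $Z_*(\Sigma)$ via $f\mapsto f\cdot X$. The stars of the rays give Lefschetz modules $H_\rho$ of degree $d-1$ in the same way. We choose an ample class $\ell=\sum a_\rho\Psi_\rho$ with all $a_\rho>0$.

Let $z\in Z_{d-j}(\Sigma)$. By assumption $z_{|\rho}$ is cut out by some $f_\rho\in H_\rho^j$. If $\tilde f_\rho\in A^j(\Sigma_Y)$ is a lift, then $\Psi_\rho\cdot z=\Psi_\rho\tilde f_\rho\cdot X$. Hence $\ell\cdot z=w\cdot X$ for some $w\in H^{j+1}$. As $2(j+1)\leq d$, we can write $w=\ell y+p$ with $p$ primitive. Replacing $z$ by $z-y\cdot X$ we may assume that $\ell\cdot z=p\cdot X$.

Now $p_{|\rho}=\ell f_\rho$ in $H_\rho$, so $\ell^{d-2j}f_\rho=(\ell^{d-2j-1}p)_{|\rho}=0$. Thus $f_\rho$ is primitive. We compute
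\begin{align*}
\langle p,\ell^{d-2j-2}p\rangle=z(\ell^{d-2j-1}p)&=\sum_\rho a_\rho\, z_{|\rho}(\ell^{d-2j-2}p_{|\rho})\\
&=\sum_\rho a_\rho\langle f_\rho,\ell^{d-2j-1}f_\rho\rangle,
\end{align*}
using any lift of $p$ in the two middle terms. After multiplication by $(-1)^j$ the left hand side is at most $0$, whereas each summand on the right is positive unless $f_\rho=0$. So $z_{|\rho}=0$ for all $\rho$. As $z$ has positive dimension, $z=0$.
\end{proof}

This already extends the fan version of \cite[theorem 4.1]{Fra}, up to multiples, to complete intersections in matroid varieties.

\begin{corollary}
\label{inmatroid}
Let $X=\varphi_1\cdots\varphi_c\cdot Y$ with $Y$ a smooth fan cycle and the $\varphi_i$ support functions. Assume that $\gamma^k$ is onto at all points of codimension at most $2k+1$; for instance, $X$ could be smooth in codimension $2k+1$. Then every fan subcycle of codimension $k$ has a non-zero multiple which is cut out by a piecewise polynomial.
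\end{corollary}
\begin{proof}
The fan structures $\Sigma$ of proposition \ref{surjective} are cofinal, and their stars are of the same kind. The map $\gamma^k_{\Sigma^\sigma}$ is onto by remark \ref{summand} if $\dim\Sigma^\sigma\leq2k+1$. For the other $\sigma$ we use the proposition and induction on $\dim\Sigma^\sigma$.
\end{proof}

\begin{proposition}
\label{injective}
Let $X$ be a complete intersection fan of dimension $d\geq2m$. If $\gamma^j_{\Star_X(x)}$ is injective for all $x\neq0$ and $j\leq m$, then $\gamma^m_X$ is injective.
\end{proposition}

The proof rests on two lemmas. The first one handles subsystems with large $\delta$, the second one those with small $\delta$.

\begin{lemma}
\label{divisible}
Let $\Delta$ be a complete projective unimodular fan of dimension $\nu$. Let $\xi$ be linear on its cones and equal to the support function of a polytope of dimension $b$. Let $z\in A^e(\Delta)$ with $2e>2\nu-b$. If $z_{|\rho}$ is divisible by $\xi$ for all rays $\rho$, then so is $z$.
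\end{lemma}
\begin{proof}
We move a relative interior point of the polytope to the origin. Then $\xi\geq0$, and the zero set of $\xi$ is a linear space $L$ of dimension $\nu-b$. Put $H=A^*(\Delta)$ and $H_\rho=A^*(\Delta^\rho)$, and let $\ell$ be ample.

Suppose that $z\notin\xi H$. Then $z$ defines a non-zero class $[z]\in\Gr_rH$ for some $r$. By assumption all $\Psi_\rho z$ lie in $\xi H$, so $\ell[z]=0$. Set $s=2e-\nu+r$, so that $s>\dim L$, and $i=e-s$. By (L3) we have $[z]=\ell^s[y]$ for some $y\in\ker\xi^{r+1}$ of degree $i$.

Restricting to a ray gives $\ell^s[y_{|\rho}]=0$ in $\Gr_rH_\rho$. This module has degree $2i+s-1$, so $[y_{|\rho}]$ is primitive. Therefore
\[q_\rho:=(-1)^i\deg(\Psi_\rho\,\xi^r\ell^{s-1}y^2)\geq0,\]
with equality only if $[y_{|\rho}]=0$. On the other hand,
\[\sum_\rho\xi(u_\rho)\,q_\rho=(-1)^i\deg(\xi^{r+1}\ell^{s-1}y^2)=0.\]
So for every ray $\rho\not\subseteq L$ we get $[y_{|\rho}]=0$, and thus $\Psi_\rho[y]=0$. But $\ell^s$ is a combination of classes $\Psi_\sigma$ with $\dim\sigma=s>\dim L$, and each such $\sigma$ has a ray outside $L$. Hence $[z]=0$, a contradiction.
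\end{proof}

\begin{lemma}
\label{transfer}
Let $X$ be the complete intersection of $P$ and satisfy the assumptions of proposition \ref{injective}. If $J$ is tight and $\delta(J)<d$, then $\gamma^m_{X_J}$ is injective.
\end{lemma}
\begin{proof}
Let $\pi:V\rightarrow V/L_J$ be the projection. We have $X_J=\pi^*T\cong T\times L_J$ for a fan cycle $T$. By lemma \ref{invariance} it suffices to show that $\gamma^j_{T'}$ is injective for $j\leq m$ and every star $T'=\Star_T(x')$.

The cycle $\varphi_{J^c}\cdot\pi^{-1}(x')$ has recession fan $\varphi_{J^c}\cdot L_J$. By lemma \ref{tight} it is non-zero of dimension $e=d-\delta(J)>0$, so it contains a point $x\neq0$. The star $R$ of $X_{J^c}$ at $x$ satisfies $R\cdot L_J\neq0$ and $R\cdot\pi^*T'=\Star_X(x)$.

Let $\ell$ be the support function of a full-dimensional lattice polytope. Then $\lambda:=\deg(\ell^e\cdot R\cdot L_J)$ is positive. For a fan subcycle $z'$ of $T'$ we put $z=\ell^e\cdot R\cdot\pi^*z'$. The projection formula gives $\pi_*z=\lambda z'$; taking $z'=T'$ shows that $x$ lies in $X$. As $R$ and $T'$ have positive weights, the fan displacement rule \cite{FS} shows that $z$ is supported on $R\cdot\pi^*T'=\Star_X(x)$.

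Now let $f$ be a piecewise polynomial of degree $j\leq m$ with $f\cdot T'=0$. Then $\pi^*f\cdot\Star_X(x)=0$, so $\pi^*f=0$ in $A^j(\Star_X(x))$ by assumption. Hence $\lambda\deg(f\cdot z')=\deg(\pi^*f\cdot z)=0$ for all $z'$ of dimension $j$. Since Minkowski weights are dual to Chow groups, $f=0$ in $A^j(T')$.
\end{proof}

\begin{proof}[Proof of proposition \ref{injective}]
We may assume that $m\geq1$ and that $X$ is the complete intersection of $P$. Let $\Sigma$ be any complete projective unimodular fan on whose cones the $\varphi_i$ are linear. We identify $Z_m(\Sigma)$ with $A^{n-m}(\Sigma)$. By transposition, $\gamma^m$ is injective for the induced fan structure of $X_I$ if and only if every $m$-dimensional weight supported on $X_I$ is divisible by $\varphi_I$.

So let $z\in Z_m(\Sigma)$ be supported on $X$. The same criterion, applied to the fans $\Sigma^\rho$ in degree $m-1$, shows that all $z_{|\rho}$ are divisible by $\varphi_1\cdots\varphi_c$. We prove by induction on $|I|$ that $z$ is divisible by $\varphi_I$, the case $I=\emptyset$ being trivial.

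If $\delta(I)<2m$, we choose a tight $J\supseteq I$ with $\delta(J)<2m\leq d$. As $z$ is supported on $X_J$, it is divisible by $\varphi_J$ by lemma \ref{transfer}, and hence by $\varphi_I$.

If $\delta(I)\geq2m$, we use the Cayley trick. Let $\Delta$ be the fan in $V\times(\R^I/\R(1,\ldots,1))$ of the projective bundle over $\Sigma$ given by the $\varphi_i$, $i\in I$. Its rays are generated by the vectors $(u_\rho,(-\varphi_i(u_\rho))_i)$ and, if $|I|\geq2$, by the $(0,-e_i)$. For a fixed $i_0\in I$ the function
\[\xi(x,y)=\max_{i\in I}(\varphi_i(x)+y_i)-y_{i_0}\]
is the support function of the Cayley polytope of the $P_i$, $i\in I$. We have
\[A^*(\Delta)=A^*(\Sigma)[\xi]\Big/\prod_{i\in I}(\xi-\varphi_i),\qquad A^*(\Delta)/(\xi)=A^*(\Sigma)/(\varphi_I).\]
The star of a ray of $\Delta$ is the corresponding bundle over some $\Sigma^\rho$, or the bundle over $\Sigma$ for some $I\setminus\{i\}$. So the restrictions of $z\in A^{n-m}(\Delta)$ to all rays are divisible by $\xi$; for rays of the second kind this is the induction hypothesis. In the notation of lemma \ref{divisible} we have $\nu=n+|I|-1$ and $b=\operatorname{rank}M_I+|I|-1$. Hence $2\nu-b=2n-1-\delta(I)<2(n-m)$. Thus $z$ is divisible by $\xi$ in $A^*(\Delta)$, and so by $\varphi_I$ in $A^*(\Sigma)$.
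\end{proof}

\begin{proof}[Proof of theorem \ref{rational}]
Clearly (1) implies (2). Assume (2), and let $\Sigma$ be a unimodular fan structure of a transversal fan of dimension $2j+1\leq2k+1$. Then $A^j(\Sigma)\cong Z_{j+1}(\Sigma)$ by remark \ref{summand}, which gives (3).

Now assume (3). By lemma \ref{invariance} it suffices to prove duality in degrees up to $k$ on every transversal fan $T=T_x$. We use induction on $d=\dim T$, and may assume that $T$ is a complete intersection fan. Up to linear factors, the stars of $T$ at non-zero points are transversal fans of $X$ of smaller dimension. So duality holds at these points.

Let $\Sigma$ be a unimodular fan structure of $T$. If $d$ is odd and at most $2k+1$, we choose it as in the definition of a symmetric point. Let $j\leq k$ with $2j\leq d$. Then $\gamma^j_\Sigma$ is injective by proposition \ref{injective} and remark \ref{summand}. If $d\geq2j+2$, then proposition \ref{surjective}, applied to a cofinal family of fan structures, shows that $\gamma^j_T$ is onto; hence so is $\gamma^j_\Sigma$. If $d\in\{2j,2j+1\}$, then $\gamma^j_\Sigma$ is onto because its source and target have the same dimension. For $j\leq k$ with $2j>d$, the map $\gamma^j_\Sigma$ is the transpose of the bijection $\gamma^{d-j}_\Sigma$. Lemma \ref{invariance} completes the induction.
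\end{proof}

For hypersurfaces the criterion can be read off the dual subdivision. If $F$ is a lattice polytope of dimension $2i$ with projective toric variety $\PP_F$, we set
\[g(F)=\dim\IH^{2i}(\PP_F)-\dim\IH^{2i-2}(\PP_F).\]
This is the toric $g$-number $g_i$ of the polar polytope, so it depends only on the face lattice of $F$ \cite{Sta}. For a polygon it is the number of vertices minus $3$.

\begin{corollary}
\label{hypersurface}
Rational duality holds on a tropical hypersurface in all degrees $j\leq k$ if and only if $g(F)=0$ for all cells $F$ of dimension $2,4,\ldots,2k+2$ in its dual subdivision.
\end{corollary}
\begin{proof}
The transversal fans are the hypersurfaces $T_F$, of dimension $\dim F-1$, of the cells $F$ of positive dimension. We first compute the cokernel of $\gamma^j$ on $T_F$. Let $\varphi$ be the support function of $F$, and let $\pi:\PP_\Sigma\rightarrow\PP_F$ be given by a projective unimodular refinement $\Sigma$ of the normal fan.

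A class in $A^*(\Sigma)=H^{2*}(\PP_\Sigma)$ is a weight on $T_F$ if and only if it vanishes on the orbit closures of all cones not contained in $T_F$. These orbit closures make up the fibres of $\pi$ over the fixed points. By \cite[proposition 8.2.7]{Del} it is equivalent that the class vanishes on these fibres. For a face $G$ of $F$ let $Q^i(G)$ be the group of classes in $\IH^{2i}(\PP_G)$ with zero stalks at all fixed points, modulo $\varphi\cdot\IH^{2i-2}(\PP_G)$. It vanishes if $i=0$ or if $G$ is a vertex. By the toric decomposition theorem \cite[section 5]{dCMM}, $R\pi_*\Q$ is the direct sum of the intersection complex of $\PP_F$ and of evenly shifted intersection complexes of varieties $\PP_G$, $G\neq F$. So for the fan structure of $T_F$ induced by $\Sigma$, the cokernel of $\gamma^j$ is the direct sum of $Q^{j+1}(F)$ and of groups $Q^i(G)$, $G\neq F$.

By theorem \ref{rational} and induction on $k$ we may assume that all points of odd codimension less than $2k+1$ are symmetric. Let $\dim F=2k+2$. By the theorem, duality holds in all degrees on $T_G$ for the proper faces $G$ of positive dimension. Hence all $Q^i(G)$, $G\neq F$, vanish, and $\gamma^k_{T_F}$ is injective by proposition \ref{injective}. So if $Q^{k+1}(F)=0$, then the origin of $T_F$ is symmetric, and the converse holds by the theorem. Finally, the stalks of the intersection complex of $\PP_F$ vanish in degree $2k+2$. Thus $Q^{k+1}(F)=\IH^{2k+2}(\PP_F)/\varphi\cdot\IH^{2k}(\PP_F)$, which has dimension $g(F)$ by hard Lefschetz.
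\end{proof}

\begin{example}
\label{sharp}
The bound $2k+1$ cannot be lowered. Let
\[N=\Big\{(a,b)\in\Z^{k+2}\times\Z^{k+2}:\sum a_i=\sum b_i\Big\}\Big/\Z(1,\ldots,1),\]
let $\varphi=\max_i\{a_i,b_i\}-a_1$, and let $X=\varphi\cdot V$. This hypersurface has dimension $2k+1$. For each proper non-empty subset $E$ of the coordinates, $N$ maps onto $\Z^E/\Z(1,\ldots,1)$. So $X$ is smooth away from the origin; that means it is smooth in codimension $2k$.

For a permutation $w\in S_{k+2}$ the linear space $\Lambda_w=\{a_i=b_{w(i)}\text{ for all }i\}$ is a subcycle of $X$ of codimension $k$. The cycle $\varphi\cdot\Lambda_w$ has one cone of weight $1$ for each choice of $k$ of the pairs $(i,w(i))$, and this cone depends only on the chosen pairs. Such a choice extends to exactly two permutations, of opposite signs. Therefore $W=\sum_w\operatorname{sign}(w)\Lambda_w$ satisfies $\varphi\cdot W=0$.

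The stable intersection $\Lambda_w\cdot\Lambda_{\mathrm{id}}$ in $V$ is positive if $w$ is a $(k+2)$-cycle and zero otherwise. All these cycles have the same sign, so $W\cdot\Lambda_{\mathrm{id}}\neq0$. Piecewise polynomials $f$ extend from $X$ to $V$, and $W\cdot(f\cdot X)=f\cdot\varphi\cdot W=0$. Hence no non-zero multiple of $\Lambda_{\mathrm{id}}$ is cut out by a cocycle.
\end{example}

\section{Duality with integer coefficients}

In this section we return to integer coefficients. By theorem \ref{rational} the remaining task is to exclude torsion.

\begin{theorem}
\label{integral}
Let $X$ be a $d$-dimensional tropical variety with complete intersection singularities which is smooth in codimension $2k$. Then $\gamma^j_{\Star_X(x)}$ is injective with torsion-free cokernel for all $x\in X$ and $j\leq k$. Duality holds on $X$ in all degrees $j\leq k$ if and only if all points of codimension $2k+1$ are symmetric. In particular, if $X$ is smooth in codimension $2k+1$, then
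\[C^j(X)\rightarrow Z_{d-j}(X),\ \ f\mapsto f\cdot X\]
is an isomorphism for all $j\leq k$.
\end{theorem}

We deduce this from a vanishing statement. For a cycle $X$ in $V$ let $\cF^p_X$ be the quotient of the constant sheaf $\Ex^pM$ by the forms which locally vanish on all facets of $X$.

For the fan of a matroid in $\R^E/\R(1,\ldots,1)$ we have $M\subseteq\Z^E$. The stalk of $\cF^*$ at the origin is then $\Ex M$ modulo the Orlik--Solomon relations $\partial e_C$, where $C$ runs over the dependent sets. It is the $\Z$-dual of the multi-tangent group \cite{Zha}. So integral Poincar\'e duality for tropical homology \cite[theorem 5.3]{JRS} and universal coefficients give
\begin{equation}
\label{smoothvanishing}
H^q_c(X,\cF^p_X)=0\quad\text{for $q<\dim X$ if $X$ is a smooth fan cycle.}
\end{equation}

\begin{proposition}
\label{vanishing}
Let $X$ be a complete intersection fan of dimension $d$ which is smooth in codimension $2k$. Let $p\leq k$ and $q\leq k+1$. Then $H^q_c(X,\cF^p_X)$ is zero if $p+q<d$ and torsion-free if $p+q=d$.
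\end{proposition}

The idea of the proof is to move the hypersurfaces into general position. We prepare it with three lemmas. Note that by submodularity a system with $X\neq0$ has a largest subset $J_0$ with $\delta(J_0)=0$.

\begin{lemma}
\label{structure}
Assume that the complete intersection $X$ of $P$ is smooth.
\begin{enumerate}
\item The $P_i$, $i\in J_0$, have mixed volume $1$ with respect to $M_{J_0}$. The images $\bar P_i$ of the other $P_i$ in $M/M_{J_0}$ are translates of faces of one unimodular simplex.
\item $X_J$ is smooth for every tight set $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $X_{J_0}=\mu L_{J_0}$, where $\mu$ is the mixed volume. As $X$ has weights $1$, we get $\mu=1$, and $X$ is the complete intersection of the $\bar P_i$ in $L_{J_0}$. For (1) we may thus assume that $\delta(I)>0$ for all $I\neq\emptyset$, and that $c,d>0$.

After adding parallel elements, $X$ is the fan of a matroid with respect to some basis of $N$. Such a fan has degree $1$. So $P_1,\ldots,P_c$ and $d$ copies of the standard simplex have mixed volume $1$. By \cite[theorem 1]{EG}, in every system of mixed volume $1$ there is an $r>0$ such that $r$ of the polytopes are translates of faces of one unimodular $r$-simplex. If $r<n$, then the standard simplex is not among them, and they form a non-empty set with $\delta\leq0$. Hence $r=n$, which proves (1).

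For (2) let $J_1=J\cap J_0$. The inequality $\delta(J\cup J_0)\geq\delta(J)$ says that $M_J\cap M_{J_0}$ has rank at most $|J_1|$. So $\delta(J_1)=0$ and $M_J\cap M_{J_0}=M_{J_1}$. As before $X_{J_1}=L_{J_1}$. Up to a linear factor, $X_J$ is therefore the complete intersection of the images in $M_J/M_{J_1}$ of the $P_i$, $i\in J\setminus J_0$. This lattice embeds in $M/M_{J_0}$. Its image contains the edge vectors of the $\bar P_i$, $i\in J\setminus J_0$, and lies in their rational span. Any set of edge vectors of a unimodular simplex spans a saturated sublattice, so the image is saturated. Thus, up to linear factors, $X_J$ is a stable intersection of tropical hyperplanes, and hence the fan of a matroid.
\end{proof}

The next lemma uses a filtration by broken circuits, as in \cite{EMPV}.

\begin{lemma}
\label{linear}
Let $W\subseteq\R^E/\R(1,\ldots,1)$ be a tropical linear space with recession fan $X$. Then $H^q(W,\cF^p_W)=0$ for $q>0$, and $H^0(W,\cF^p_W)=(\cF^p_X)_0$ as quotients of $\Ex^pM$.
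\end{lemma}
\begin{proof}
Let $E=\{0,\ldots,n\}$. For a valuated circuit with support $C$ and coefficients $c_i$, let $C_y\subseteq C$ be the set on which $c_i+y_i$ is maximal. For $y\in W$ the sets $C_y$ are dependent in the matroid of $\Star_W(y)$ and include all its circuits (cf.\ \cite[section 4.4]{MS}). The sheaf $\mathcal O$ with stalks $\Ex\Z^E/(\partial e_{C_y})$ equals $\cF^*_W\oplus e_0\wedge\cF^*_W$. By the broken circuit theorem \cite[section 3.2]{OT}, $\mathcal O_y$ has a $\Z$-basis consisting of the monomials $e_S$ for which $y$ lies in
\[W_S:=\{y:\ C_y\setminus\{\min C_y\}\not\subseteq S\text{ for all }C\}.\]
We order the monomials by $\sum_{i\in S}2^i$. Every monomial outside the basis is a combination of smaller ones. So this order gives a filtration of $\mathcal O$ whose graded pieces are the constant sheaves $\Z$ on the closed polyhedral sets $W_S$.

If $y''$ is the coordinatewise maximum of $y,y'\in\R^E$, then $C_{y''}$ contains $C_y$ or $C_{y'}$. Hence $W_S$ is tropically convex, and so it is empty or contractible \cite[theorem 2]{DS}. It follows that $\mathcal O$ has no higher cohomology and that $\Ex\Z^E$ maps onto its global sections. The same is then true for $\cF^*_W$ and $\Ex M$.

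It remains to compare kernels. Each $\partial e_C$ vanishes on $W$, because $C\supseteq C_y$ is dependent at every $y$. Conversely, a form which vanishes on $W$ vanishes on $X$, since each facet of $X$ is parallel to a facet of $W$.
\end{proof}

\begin{defconst}
Given a system $P$ and vectors $v_1,\ldots,v_c\in V$, let $F_i(y)$ be the face of $P_i$ on which $y-v_i$ is maximal. For a face $F$ let $M_F$ be the saturated sublattice parallel to it. We choose the $v_i$ generic, so that affine spaces $v_i+M_{F_i}^\perp$, for faces $F_i$ of $P_i$, have a common point only if the $M_{F_i}$ are linearly independent. This condition is inherited by subsystems and initial systems.

Let $\omega_i(y)$ generate the top exterior power of $M_{F_i(y)}$; for a vertex $\omega_i(y)=1$. Faces can only shrink when $y$ is moved slightly. So the ideals
\[(\cK_I)_y=\Big(\bigwedge_{i\in I}\omega_i(y)\Big)\wedge\Ex M\]
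form a graded subsheaf $\cK_I$ of the constant sheaf $\Ex M$ on $V$. Alternating sums of the inclusions define a complex
\[\cG=\Big[\cK_{\{1,\ldots,c\}}\rightarrow\cdots\rightarrow\bigoplus_{|I|=1}\cK_I\rightarrow\cK_\emptyset=\Ex M\Big],\]
with $\cK_I$ in cohomological degree $-|I|$. We write $\cG^p$ for its part of exterior degree $p$.
\end{defconst}

\begin{lemma}
\label{complex}
Let $X$ be the complete intersection of $P$ and $d=n-c$.
\begin{enumerate}
\item $H^q_c(V,\cG^p)$ is zero for $p+q<d$ and torsion-free for $p+q=d$.
\item If $X=0$, then $\cG$ is exact. If $X$ is smooth, then $H^q(V,\cG^p)=0$ for $q\neq0$, and $H^0(V,\cG^p)=(\cF^p_X)_0$ as quotients of $\Ex^pM$.
\item If $X\neq0$ is smooth in codimension $2k$, then $H^q(V,\cG^p/\Ex^pM)=0$ whenever $q\geq0$ and $p+q\leq2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $\cK^p_I$ is constant and free on the relatively open cells determined by the faces $F_i(y)$, $i\in I$. By genericity such a cell has codimension $\sum_{i\in I}\dim F_i(y)$. So $\cK_I^p$ vanishes on the cells of codimension greater than $p$.

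(1) By the above, $H^q_c(V,\cK^p_I)$ is zero for $q<n-p$ and torsion-free for $q=n-p$. As $\cK_I$ sits in degree $-|I|\geq-c$, we get the vanishing, and $H^{d-p}_c(V,\cG^p)$ embeds in $H^{n-p}_c(V,\cK^p_{\{1,\ldots,c\}})$.

(2) If some $F_i(y)$ is a vertex, then $\cG_y$ is the cone of an identity map, hence exact. So $\cG$ is exact outside the intersection $W$ of the translated hypersurfaces. A point of $W$ gives independent edges of the $P_i$, so $W$ is empty if $X=0$.

Let $X$ be smooth. We apply lemma \ref{structure}(1). By the tropical Bernstein theorem the translated hypersurfaces with $i\in J_0$ meet in a single translate of $L_{J_0}$, along which their faces $F_i$ are segments forming a basis of $M_{J_0}$. The other hypersurfaces cut this translate in transversal tropical hyperplanes. So $W$ is a tropical linear space \cite[section 3]{Spe} with recession fan $X$.

For $y\in W$ and $i\notin J_0$, the faces $F_i(y)$ map bijectively onto faces of the $\bar P_i$ with independent directions. Independent edge vectors of a unimodular simplex extend to a lattice basis. Hence all $F_i(y)$ are unimodular simplices, and $M=M'\oplus\bigoplus_iM_{F_i(y)}$ for some $M'$. Thus $\Star_W(y)$ is a product of standard hyperplanes and a linear space. Moreover, $\cG_y$ is the tensor product of $\Ex M'$ and the complexes $[\Z\omega_i(y)\rightarrow\Ex M_{F_i(y)}]$. So $\cG$ is a resolution of $\cF^*_W$, and lemma \ref{linear} applies.

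(3) Let $\mathcal T$ be the family of tight sets with $\delta\leq2k$. By lemma \ref{tight} it is closed under intersections. For $J\in\mathcal T$ the cycle $\varphi_{J^c}\cdot L_J$ has dimension at least $d-2k$, so it contains a smooth point $x$ of $X$. The set $J$ is tight for $P^x$, and $P^x_i=P_i$ for $i\in J$. By lemma \ref{structure}(2), $X_J$ is smooth.

Let $\cG_J\subseteq\cG$ be the subcomplex formed by the $\cK_I$ with $I\subseteq J$. By (2), $\cG_J/\Ex M$ has no hypercohomology in degrees $q\geq0$. Since $\cG_J\cap\cG_{J'}=\cG_{J\cap J'}$, the Mayer--Vietoris sequence and induction on the number of summands give the same vanishing for $\cG'/\Ex M$, where $\cG'=\sum_{J\in\mathcal T}\cG_J$.

By lemma \ref{tight}(1), all terms $\cK_I$ of $\cG/\cG'$ have $\delta(I)>2k$. The sheaf $\cK_I^p$ is pulled back from $V/L_I$. There it lives on cells of dimension at least $\operatorname{rank}M_I-p$, and these cells contain no lines. For such a cell $\tau$ we have $H^q(\bar\tau,\partial\tau)=0$ for $q<\dim\tau$. So $\cK^p_I$ contributes to $H^q(V,\cG^p/\cG'^p)$ only if $q\geq\delta(I)-p>2k-p$. This proves (3).
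\end{proof}

\begin{proof}[Proof of proposition \ref{vanishing}]
Let $X$ be the complete intersection of $P$. We let the translation vectors tend to zero. Let $\tilde\cG$ be the pull-back of $\cG$ to $V\times\R_{>0}$ along $(y,t)\mapsto y/t$. Let $\iota$ be the inclusion into $V\times\R$, and let $\cE$ be the restriction of $R\iota_*\tilde\cG$ to $V\times\{0\}$. There is a natural map $\Ex M\rightarrow\cE$.

For a conic complex of sheaves on a vector space, the stalk and the costalk at the origin are $R\Gamma$ and $R\Gamma_c$ respectively \cite[proposition 3.7.5]{KS}. The complex $R\iota_*\tilde\cG$ is conic, and its costalk at the origin is zero. Hence $\cE_0=R\Gamma(V,\cG)$, and the triangle $\iota_!\tilde\cG\rightarrow R\iota_*\tilde\cG\rightarrow\cE$ gives
\begin{equation}
\label{nearby}
R\Gamma_c(V,\cE)=R\Gamma_c(V\times\R_{>0},\tilde\cG)[1]=R\Gamma_c(V,\cG).
\end{equation}
Near $(x,0)$ the construction agrees with the one for $P^x$, which is invariant under translations orthogonal to all $P^x_i$. So $\cE$ is constructible with respect to the normal fan of $\sum P_i$. If $\cG(x)$ denotes the complex of $P^x$, then the stalk of $\cE$ at $x$ is $R\Gamma(V,\cG(x))$ and its costalk is $R\Gamma_c(V,\cG(x))$.

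Let $S$ be the singular locus of $X$ and $u$ the inclusion of $V\setminus S$. By lemma \ref{complex}(2) we have $u^*\cE^p=u^*\cF^p_X$. By lemma \ref{complex}(1) the costalks of $\cE^p$ lie in degrees at least $d-p$. So its local cohomology along an $e$-dimensional cone lies in degrees at least $d-p-e$. The set $S$ is a union of cones with $e\leq d-2k-1$, hence $R\Gamma_S\cE^p$ lies in positive degrees. It follows that $\cH^q(\cE^p)=0$ for $q<0$ and that $\cH^0(\cE^p)$ embeds in $u_*u^*\cF^p_X$.

We now apply lemma \ref{complex}(3) to the systems $P^x$. It shows that $\Ex^pM\rightarrow\cH^0(\cE^p)$ is onto and that $\cH^q(\cE^p)=0$ for $1\leq q\leq k$. Thus $\cH^0(\cE^p)$ is the image of $\Ex^pM$ in $u_*u^*\cF^p_X$, which is $\cF^p_X$. We obtain a map $\cF^p_X\rightarrow\cE^p$ whose cone lies in degrees at least $k+1$. By \eqref{nearby}, $H^q_c(X,\cF^p_X)$ embeds in $H^q_c(V,\cG^p)$ for $q\leq k+1$, and lemma \ref{complex}(1) finishes the proof.
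\end{proof}

To pass from cohomology to cocycles we use a variant of the partition complex \cite{AY} and of the tropical Deligne resolution \cite{AP2} which makes sense on singular fans.

\begin{proof}[Proof of theorem \ref{integral}]
Smooth points of odd codimension are symmetric. So by theorem \ref{rational} it suffices to prove the first statement. Let $T$ be a fan cycle which is either smooth, or a complete intersection fan smooth in codimension $2k$. Let $\Sigma$ be a unimodular fan structure of $T$ and $p\leq k$. As both properties pass to direct limits, we only have to show that $\gamma^p_\Sigma$ is injective with torsion-free cokernel.

We write $\cF^p(\tau)$ for the stalk of $\cF^p_T$ along $\tau$. For $\sigma\in\Sigma$ we define a complex $D_\sigma$ by
\[D_\sigma^q=\bigoplus_{|a|=q}x^a\otimes\cF^{p-q}(\sigma+\supp a),\qquad x^a\otimes\omega\mapsto\sum_\rho x^ax_\rho\otimes(u_\rho\lrcorner\,\omega).\]
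Here $x^a$ runs over the monomials in variables $x_\rho$ whose rays span a cone of $\Sigma$ together with $\sigma$; other monomials are set to zero. The contraction with $u_\rho$ is well-defined on $\cF^*(\tau)$ for $\rho\leq\tau$. The complex ends in degree $p$, and $H^p(D_\sigma)=A^p(\Sigma^\sigma)$.

We claim that $D_\sigma$ is quasi-isomorphic to the complex $D_0$ of the fan $\Sigma^\sigma$. A splitting $M=\sigma^\perp\oplus M'$ identifies the underlying groups, summed over all $p$, with
\[D_0(\Sigma^\sigma)\otimes\Z[x_\rho:\rho\leq\sigma]\otimes\Ex M',\]
and $D_0(\Sigma^\sigma)$ is a subcomplex. We filter by the degree in the variables outside $\sigma$. The graded differential is the Koszul differential of the last two factors. As $\sigma$ is unimodular, this Koszul complex resolves $\Z$, and the claim follows.

The restriction maps, with the usual signs, form a double complex $\bigoplus_\sigma D_\sigma$. For a fixed monomial $x^a\neq1$ the complex in the direction of $\sigma$ is exact, because adding or removing a fixed ray of $\supp a$ does not change $\sigma+\supp a$. For $x^a=1$ we get the cellular complex computing $H^*_c(T,\cF^p_T)$. Hence there is a spectral sequence
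\[E_1^{i,q}=\bigoplus_{\dim\sigma=i}H^q(D_\sigma)\ \Longrightarrow\ H^{i+q}_c(T,\cF^p_T).\]

We prove by induction on $e=\dim T$ that $H^q(D_0)=0$ for $q<p$ and that $\gamma^p_\Sigma$ is injective with torsion-free cokernel. The induction hypothesis applies to all $\Sigma^\sigma$ with $\sigma\neq0$. So for $q<p$ we have $E_1^{i,q}=0$ if $i>0$, and therefore $H^q(D_0)=H^q_c(T,\cF^p_T)$.

If $T$ is smooth, this group vanishes by \eqref{smoothvanishing} (note that $\cF^p_T=0$ for $p>e$), and $\gamma^p_\Sigma$ is bijective by \cite{GS}. Otherwise $e\geq2k+1$. By proposition \ref{vanishing} the group $H^q_c(T,\cF^p_T)$ is then zero for $q\leq p$ and torsion-free for $q=p+1$. So $E_1$ is concentrated in the row $q=p$, and we get an exact sequence
\[0\rightarrow A^p(\Sigma)\rightarrow B\rightarrow H^{p+1}_c(T,\cF^p_T)\rightarrow0,\]
where $B$ is the kernel of $\bigoplus_\rho A^p(\Sigma^\rho)\rightarrow\bigoplus_{\dim\sigma=2}A^p(\Sigma^\sigma)$.

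For $p=0$ the statement on $\gamma^p_\Sigma$ is clear, as $T$ has weights $1$. For $p\geq1$ we have $e-p\geq2$, so balancing can be checked on the stars of the rays:
\[Z_{e-p}(\Sigma)=\ker\Big(\bigoplus_\rho Z_{e-p-1}(\Sigma^\rho)\rightarrow\bigoplus_{\dim\sigma=2}Z_{e-p-2}(\Sigma^\sigma)\Big).\]
By the induction hypothesis $B\rightarrow Z_{e-p}(\Sigma)$ is injective, and its cokernel embeds in the torsion-free group $\bigoplus_\rho\operatorname{coker}\gamma^p_{\Sigma^\rho}$. Thus $\gamma^p_\Sigma$ is a composition of two injections with torsion-free cokernels.
\end{proof}

\begin{example}
Let $F$ be an $n$-dimensional lattice polytope whose facets are unimodular simplices, such as the cross-polytope. Its hypersurface is smooth away from the origin, so duality holds over $\Z$ in all degrees $j\leq(n-3)/2$.
\end{example}

\begin{example}
\label{sharpZ}
Smoothness in codimension $2k-1$ is not enough in theorem \ref{integral}. For $k=0$ take a linear space with weight $2$. For $k\geq1$ let $H=\varphi\cdot V$ be the standard hyperplane for the lattice $N'=\Z^{2k+2}/\Z(1,\ldots,1)$. Let $X=\varphi\cdot V$ be the hypersurface of the same function for the sublattice $N$ of vectors with even coordinate sum. As in example \ref{sharp}, $X$ is smooth away from the origin. It has dimension $2k$, so there are no points of codimension $2k+1$.

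A perfect matching $\mu$ of the coordinates gives the $k$-dimensional subcycle $\Lambda_\mu=\{a_i=a_j\text{ for }ij\in\mu\}$. It is the tropicalisation of the linear space $\{z_i+z_j=0\text{ for }ij\in\mu\}$ in the hyperplane $\{\sum z_i=0\}\subseteq\PP^{2k+1}$. We choose matchings $\mu,\mu'$ whose union is a single cycle. The two linear spaces then meet transversally in one point, which lies in the torus. The Chow ring of a unimodular fan structure of $H$ is that of the corresponding compactification of the hyperplane. Hence $\Lambda_\mu\cdot\Lambda_{\mu'}=1$ on $H$.

Push-forward along $N\subseteq N'$ maps $X$ to $2H$ and fixes $\Lambda_\mu$ and $\Lambda_{\mu'}$. So $f\cdot X=\Lambda_\mu$ implies $2f\cdot H=\Lambda_\mu$, and thus $\deg(f\cdot\Lambda_{\mu'})=\frac12$. This is impossible for an integer piecewise polynomial $f$, although rational duality holds on $X$ by theorem \ref{rational}.
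\end{example}

\begin{remark}
Two questions remain open. We have not decided whether statements (1) and (2) of theorem \ref{rational} are equivalent over $\Z$ when $X$ has singular points of codimension at most $2k$. For complete intersections in an arbitrary matroid variety we have only proved the surjectivity statement of corollary \ref{inmatroid}.
\end{remark}

\begin{remark}
The construction of \cite[remark 4.11]{Fra} now applies to singular targets. Let $h:Y\rightarrow X$ be any morphism, where $X$ has complete intersection singularities and is smooth in codimension $2k+1$. A subcycle $C$ of $X$ of codimension at most $k$ equals $f\cdot X$ for a unique cocycle $f$. So it has a pull-back $h^*f\cdot Y$ and an intersection product $f\cdot D$ with every subcycle $D$ of $X$, both with integer weights.
\end{remark}

\end{document}
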